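\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[pro]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\Cent}{\mathrm C}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Centralizers of generic Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-linear birational map of $\PP^n$, $n\ge2$. We prove that, for a very general linear map $A$, the map $F=Af$ commutes only with its iterates. This answers Smale's centralizer question for the Cremona group in every dimension, every degree and every irreducible component. The same holds for polynomial automorphisms of $\C^n$. We deduce the first statement from a theorem on periodic subvarieties of products of jet spaces, valid for every non-linear dominant rational map $f$. It also shows that Zariski dense solutions of the difference equation $u(t+1)=F(u(t))$, distinct up to integer translation, satisfy no algebraic differential relation.

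\noindent\emph{2010 Mathematics Subject Classification: 14E07, 37F10, 39A45.}
\end{abstract}
\maketitle

\section{Introduction}

A dynamical system always commutes with its iterates, and one expects a typical system to have no other symmetry. For rational functions of one variable this goes back to Julia and Ritt (\cite{Ju,Ri}). Smale raised the question for diffeomorphisms of compact manifolds (\cite{Sm}), and Bonatti, Crovisier and Wilkinson settled it in the $C^1$ topology (\cite{BCW}). For general holomorphic endomorphisms of $\PP^n$ it was settled by Pakovich when $n=1$ (\cite{Pa}) and by Zhang when $n\ge2$ (\cite{Zh}). Their proofs use the ramified coverings defined by the iterates, which have no counterpart for invertible maps.

\medskip

We consider here the Cremona group $\Bir(\PP^n)$ of birational maps of complex projective space, and the group $\Aut[\C^n]$ of polynomial automorphisms. The maps of degree $d$ form an algebraic variety $\Bir_d(\PP^n)$, usually reducible (\cite{BF}). We write $\Cent(F)$ for the centralizer of $F$ in $\Bir(\PP^n)$ and call it \emph{trivial} if it equals $F^\Z=\{F^j\mid j\in\Z\}$. A property holds for a \emph{very general} parameter if it holds outside countably many proper subvarieties.

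In the plane, the centralizers of elements of infinite order are described up to finite index by the work of Lamy, Cantat, Blanc and D\'eserti, Cerveau and D\'eserti, and Zhao (\cite{La,Ca,BD,CD,Za}). Cerveau and D\'eserti also showed that $\Cent(A\sigma)\simeq\Z$ when $\sigma$ is the standard quadratic involution and $A$ is a very general linear map (\cite[Proposition 5.4]{CD2}).

Much less is known when $n\ge3$. Bisi studied commuting regular polynomial automorphisms (\cite{Bi}). Lonjou and Urech proved that if $F$ is not pseudo-regularizable and preserves no fibration, then $\Cent(F)$ is virtually the product of $F^\Z$ and a torsion group (\cite[Theorem 1.6]{LU}). As Nie and Zhao point out (\cite[\S1.1]{NZ}), these results suggest that most elements of $\Bir(\PP^n)$ have a virtually cyclic centralizer. We prove that it is trivial, and that composing any non-linear map with a linear one is enough to make it so.

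\begin{theoalph}\label{A}
Let $n\ge2$ and let $f\in\Bir(\PP^n)$ have degree at least $2$.
\begin{enumerate}
\item For very general $A\in\PGL_{n+1}(\C)$, the map $F=Af$ has infinite order and $\Cent(F^m)=F^\Z$ for all $m\ge1$.
\item If $f\in\Aut[\C^n]$ and $A$ is a very general affine automorphism, the centralizer of $Af$ in $\Aut[\C^n]$ is $(Af)^\Z$.
\item If $f$ is defined over a number field $\kk_0$, the $A\in\PGL_{n+1}(\kk_0)$ for which $\Cent(Af)$ is trivial are Zariski dense.
\end{enumerate}
\end{theoalph}

\begin{coralph}\label{B}
Let $n,d\ge2$. A very general element of any irreducible component of $\Bir_d(\PP^n)$ has trivial centralizer, and likewise in $\Aut[\C^n]$. The elements of $\Bir_d(\PP^2)$ with trivial centralizer contain a dense Zariski open set.
\end{coralph}

A map commuting with $F$ is one particular algebraic relation between two orbits of $F$. Our main theorem deals with relations between any number of orbits and their derivatives, and does not require $F$ to be invertible.

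Let $J_\nu$ be the variety of $\nu$-jets of arcs in $\PP^n$, so that $J_0=\PP^n$ and $J_1$ is the tangent bundle. Put $W=(J_\nu)^r$ and let $\pi_a\colon W\to\PP^n$ give the base point of the $a$-th arc. A dominant rational map $F$ of $\PP^n$ acts diagonally on $W$. An irreducible closed subvariety $Z\subset W$ is \emph{dominant} if every $\pi_a|_Z$ is dominant. Such a $Z$ is \emph{periodic} if it is the closure of $F^m(Z)$ for some $m\ge1$.

\begin{theoalph}\label{C}
Let $f$ be a dominant rational self-map of $\PP^n$, $n\ge2$, of degree at least $2$. Let $A\in\PGL_{n+1}(\C)$ be very general and put $F=Af$. For all $r\ge1$ and $\nu\ge0$, every dominant periodic subvariety $Z\subset W$ has one of the following properties:
\begin{enumerate}
\item[(i)] $Z=W$;
\item[(ii)] $\pi_b=F^j\circ\pi_a$ on $Z$, for some $a\ne b$ and $j\ge0$;
\item[(iii)] $\nu\ge1$ and the velocity of one of the $r$ arcs vanishes identically on $Z$.
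\end{enumerate}
\end{theoalph}

By induction on $r$, the dominant periodic subvarieties of $(\PP^n)^r$ are therefore given by equations $y_b=F^j(y_a)$. Taking $r=\nu=1$, we see that no iterate of $F$ preserves a fibration, a foliation or a web with leaves of dimension between $1$ and $n-1$. For products of maps of the line, periodic subvarieties were studied by Medvedev and Scanlon (\cite{MS}) and by Pakovich (\cite{Pa}). For a Zariski general holomorphic endomorphism, the case $\nu=0$, $r=2$, $\dim Z=n$ is due to Zhang (\cite{Zh}).

Theorem \ref{C} also gives a non-linear analogue of H\"older's theorem on the Gamma function.

\begin{coralph}\label{D}
With $F$ as in Theorem \ref{C}, let $u_1,\dots,u_r\colon\C\to\PP^n$ be holomorphic curves with Zariski dense images which satisfy $u(t+1)=F(u(t))$. Suppose that no two of them differ by an integer translation of $t$. Then their $rn$ affine coordinates, together with their derivatives of all orders, are algebraically independent over $\C(t)$.
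\end{coralph}

Related independence theorems were proved for generic differential equations by Jaoui and by DeVilbiss and Freitag (\cite{Ja,DF}); for difference equations see Kamensky and Moosa (\cite{KM}).

\medskip

The proof of Theorem \ref{C} has a local and a global part. As in \cite{CD2}, we linearize $F$ at a fixed point (\S\ref{s2}). Regarded as a function of the multipliers $\lambda_i$, the linearizing series has a pole along every resonance $\lambda_l=\lambda_i^q$ (\S\ref{s3}). An algebraic subvariety involves only finitely many denominators, and this determines the periodic subvarieties through the fixed point (\S\ref{s41}). The use of infinitely many resonances as an obstruction goes back to Poincar\'e. We then let $A$ degenerate over a non-archimedean field, so that one fixed point has a dense basin and lies on every dominant periodic subvariety (\S\ref{s42}). Generic compositions with linear maps were studied from the ergodic point of view by Vigny (\cite{Vi}). The other statements are proved in \S\ref{s5} and collected in a table in \S\ref{s6}.

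\section{Generic compositions}\label{s2}

\subsection{Conventions}
Throughout, $n\ge2$ and $f$ is a dominant rational self-map of $\PP^n$ of degree at least $2$, defined over a countable field $\kk_0\subset\C$. The group $\mathrm G$ is $\PGL_{n+1}$. When $f$ is polynomial we also allow $\mathrm G$ to be the affine group, and call this the \emph{affine case}.

Let $K$ be an algebraically closed field of infinite transcendence degree over $\kk_0$. We call $A\in\mathrm G(K)$ \emph{generic} if $\kk_0(A)$ has transcendence degree $\dim\mathrm G$ over $\kk_0$. A very general complex $A$ is generic. If $A\in\mathrm G(\C)$ and $A'\in\mathrm G(K)$ are generic, the isomorphism $\kk_0(A)\simeq\kk_0(A')$ extends to an embedding into $K$ of any countable extension of $\kk_0(A)$. It is thus enough to prove Theorem \ref{C} and Theorem \ref{A}(2) for one generic $A$ over one field $K$.

\begin{lem}\label{lines}
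In an affine chart, $D^2f(u)(v,v)\wedge Df(u)v$ does not vanish identically in $(u,v)$.
\end{lem}

\begin{proof}
Otherwise, on an open set where it is a local biholomorphism, $f$ maps lines into lines. A hyperplane through $u$ is a union of lines through $u$, so the preimage of a general hyperplane contains a hyperplane. By Bertini's theorem, since $n\ge2$, this preimage is reduced and irreducible of degree $\deg f$. Hence $\deg f=1$, a contradiction.
\end{proof}

\subsection{Normal form at a fixed point}

\begin{lem}\label{nf}
Let $A$ be generic and let $x$ be a fixed point of $F=Af$ at which $f$ is regular, with $x\in K^n$ in the affine case. In suitable affine coordinates centred at $x$,
\[
F(z)=\Lambda P^{-1}\varphi(Pz),\qquad \Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n),
\]
where:
\begin{itemize}
\item $\varphi(z)=z+Q(z)+\cdots$ has coefficients in a subfield $\kk\subset K$, and its quadratic part satisfies $Q(v)\wedge v\not\equiv0$;
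\item the $\lambda_i$ and the entries of $P\in\GL_n(K)$ are algebraically independent over $\kk$.
\end{itemize}
\end{lem}

\begin{proof}
In an affine chart defined over $\kk_0$ and containing $x$ and $f(x)$, we can write
\begin{equation}\label{param}
A(y)=x+M\tau_b(y-f(x)),\qquad \tau_b(z)=\frac z{1+b\cdot z},\qquad M\in\GL_n(K),
\end{equation}
with $b=0$ in the affine case. The triple $(x,b,M)$ has $\dim\mathrm G$ free entries and determines $A$ rationally. These entries are therefore algebraically independent over $\kk_0$. In particular $Df(x)$ is invertible. Put
\[
\kk=\kk_0(x,b),\qquad L=M\,Df(x),\qquad \varphi(z)=Df(x)^{-1}\tau_b\big(f(x+z)-f(x)\big).
\]
Then $F(x+z)=x+L\varphi(z)$. Modulo $v$ we have $2Q(v)\equiv Df(x)^{-1}D^2f(x)(v,v)$, so Lemma \ref{lines} gives the first point. The entries of $L$ are algebraically independent over $\kk$. Write $L=P\Lambda P^{-1}$ and multiply the columns of $P$ by $n$ new independent transcendentals. Then $\kk(P,\Lambda)$ has transcendence degree $n^2+n$ over $\kk$.
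\end{proof}

\section{Resonances}\label{s3}

\subsection{The resonances $\lambda_l=\lambda_i^q$ are non-degenerate}\label{s31}
Keep the notation of Lemma \ref{nf} and let $e_1,\dots,e_n$ be the standard basis. Fix $i\ne l$ and $q\ge2$. Let $\kk'$ be the field generated over $\kk$ by the entries of $P$ and the $\lambda_s$ with $s\ne i,l$. Let $\mathcal O_q$ be the localization of the polynomial ring $\kk'[\lambda_i,\lambda_l]$ at the prime ideal generated by $\varpi_q=\lambda_i^q-\lambda_l$.

\begin{pro}\label{res}
There are a unit $\kappa\in\mathcal O_q$ and a series $\Psi\in\mathcal O_q[[z]]^n$, tangent to the identity, such that
\[
\Psi^{-1}F\Psi(z)=\Lambda z+\kappa z_i^qe_l.
\]
\end{pro}

\begin{proof}
We may take $(i,l)=(1,2)$. For a multi-index $\mu$ with $|\mu|\ge2$, the element $\lambda^\mu-\lambda_s$ is a unit of $\mathcal O_q$ unless $z^\mu e_s=z_1^qe_2$. The Poincar\'e--Dulac procedure divides only by these units, and gives $\Psi$ and $\kappa\in\mathcal O_q$.

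Suppose that $\kappa\equiv0$ modulo $\varpi_q$, and work in the residue field, where $\lambda_2=\lambda_1^q$. Put $\psi=P^{-1}\varphi P$. The curve $w(s)=\Psi(se_1)=\sum w_ds^d$ satisfies $F(w(s))=w(\lambda_1s)$. Thus $w_1=e_1$ and
\begin{equation}\label{curve}
(\lambda_1^d-\Lambda)w_d=\Lambda\,[s^d]\,(\psi-\mathrm{id})(w(s)),
\end{equation}
where $[s^d]$ denotes the coefficient of $s^d$. These equations determine $w_2,\dots,w_{q-1}$. For $d=q$ they force the second coordinate $\theta(\psi,\lambda)$ of the right hand side to vanish.

The expression $\theta$ is a universal polynomial in the $q$-jet of $\psi$, in $\lambda_1,\lambda_3,\dots,\lambda_n$, and in the $(\lambda_1^d-\lambda_s)^{-1}$ with $2\le d<q$. By algebraic independence, it vanishes for every value of $\lambda$ at which it is defined and every linear conjugate $\psi$ of $\varphi$ over $\overline\kk$. It then vanishes for all limits of such conjugates.

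Choose a basis in which $Q(e_1)=e_2$ and put $\Delta_t=\mathrm{diag}(t^2,t^4,t^3,\dots,t^3)$. In $\Delta_t^{-1}\varphi\Delta_t$, every non-linear monomial other than $z_1^2e_2$ is multiplied by a positive power of $t$. So $z+z_1^2e_2$ is a limit of conjugates of $\varphi$, and so is its conjugate
\[
\psi(z)=z+(z_1+z_2)^2(e_1-e_2).
\]
Take this $\psi$ and $\lambda=(2,2^q,1,\dots,1)$. Let $y_d$ be the sum of the first two coordinates of $w_d$. Then $y_1=1$, and \eqref{curve} gives
\[
y_d=\Big(\frac2{2^d-2}+\frac{2^q}{2^q-2^d}\Big)\sum_{h=1}^{d-1}y_hy_{d-h}>0\qquad(2\le d<q).
\]
Hence $\theta=-2^q\sum_{h=1}^{q-1}y_hy_{q-h}\ne0$, a contradiction.
\end{proof}

\subsection{An independence lemma}
The next statement allows us to use all the resonances at once.

\begin{lem}\label{indep}
Let $\alpha,\beta$ be algebraically independent over a field $\kk'$ of characteristic zero. Let $R$ be a domain containing $\kk'[\alpha,\beta]$ and finitely generated over it. Let $R_q$ be obtained from $R$ by inverting the elements of $\kk'[\alpha,\beta]$ not divisible by $\alpha^q-\beta$.

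Let $u_1,\dots,u_r\in R$ be non-zero, with $u_a/u_b\notin\alpha^\Z$ for $a\ne b$. If $B_1,\dots,B_r\in R[T]$ satisfy
\[
\sum_aB_a(q)\,u_a^q\in(\alpha^q-\beta)R_q\qquad\text{for all }q\ge2,
\]
then all the $B_a$ are zero.
\end{lem}

\begin{proof}
We discard the indices with $B_a=0$ and suppose that some remain.

The ring $R$ embeds in an algebraic closure of $\kk''(\alpha,\beta)$, for some algebraically closed field $\kk''\supset\kk'$ over which $\alpha,\beta$ are independent. By the Newton--Puiseux theorem there is an $N$ such that the generators of $R$ are Laurent series in $\beta^{1/N}$ with coefficients in $\kk''((s))$, where $s^N=\alpha$. Being algebraic, these series converge near $0$ for the $s$-adic absolute value. So for $M$ large,
\[
R\subset\kk''[[s,\tau]][(s\tau)^{-1}],\qquad \alpha=s^N,\qquad \beta=(s^M\tau)^N.
\]
Increasing $M$, we can write $u_a=c_a\tau^{b_a}V_a$ with $c_a\in\kk''((s))^*$, $b_a\in\Z$ and $V_a\in1+\tau\kk''[[s,\tau]]$.

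For $q>M$ and $\omega^N=1$, consider the substitution $\tau\mapsto\omega s^{q-M}$. Its kernel on $\kk'[\alpha,\beta]$ is generated by $\alpha^q-\beta$. It therefore extends to $R_q$ and annihilates $\sum B_a(q)u_a^q$. This vanishing persists if we multiply all the $B_a$ by one monomial in $s,\tau$, so we may assume that $B_a\in\kk''[[s,\tau]][T]$. The binomial series gives
\[
B_a(T)V_a^T=\sum_{h\ge0}p_{a,h}(T)\tau^h,\qquad p_{a,h}\in\kk''[[s]][T].
\]
Let $S$ be the set of indices for which $b_a$ takes its least value $b$. Make the substitution and divide by $(\omega s^{q-M})^{bq}$. The indices outside $S$ contribute terms of order at least $q^2-O(q)$ in $s$. Hence
\begin{equation}\label{small}
\ord_s\sum_{a\in S}\sum_{h\ge0}\omega^hs^{-Mh}p_{a,h}(q)\,(c_as^h)^q\ \ge\ q^2-O(q).
\end{equation}

Fix $\omega$ and $\gamma\in\kk''((s))^*$. Truncate \eqref{small} at a value of $h$ so large that all the omitted $c_as^h$ have order greater than $\ord_s\gamma$. We obtain an exponential polynomial $E(q)$ with $\ord_sE(q)-q\ord_s\gamma\to+\infty$. If $\gamma^q$ occurred in $E$ with a non-zero polynomial coefficient, a fixed linear combination of shifts of $E$ would equal $\gamma^q$, contradicting this estimate. Thus
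\[
\sum_{a\in S,\ h\ge0\,:\ c_as^h=\gamma}\omega^hs^{-Mh}p_{a,h}(T)=0.
\]
Since $\omega$ is any $N$-th root of unity, the same holds with $h$ restricted to one class modulo $N$.

Fix $a_0\in S$. Let $S'$ be the set of $a\in S$ with $c_a=c_{a_0}\alpha^{j_a}$ for some $j_a\in\Z$. Taking $\gamma=c_{a_0}s^g$ and $h\equiv g$, we get $\sum_{a\in S'}s^{MNj_a}p_{a,g-Nj_a}=0$ for all $g\in\Z$. Multiply by $\tau^g$ and sum over $g$:
\[
\sum_{a\in S'}\beta^{j_a}B_a(T)V_a^T=0.
\]
The $V_a$ with $a\in S'$ are distinct, because $u_a/u_{a'}=\alpha^{j_a-j_{a'}}V_a/V_{a'}$. Letting $T$ run through the positive integers contradicts the linear independence of the sequences $T^kV_a^T$.
\end{proof}

\section{Periodic subvarieties}\label{s4}

\subsection{Case of subvarieties through a fixed point}\label{s41}
Let $x$ be a fixed point of $F$ at which $f$ is regular, with non-zero, multiplicatively independent multipliers $\lambda_i$. Take affine coordinates at $x$ in which $DF(x)=\Lambda$ is diagonal. There is a unique formal series $\Phi$, tangent to the identity, with $F\Phi=\Phi\Lambda$.

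Let $o\in W$ be the $r$-tuple of constant arcs at $x$. Near $o$, write the $a$-th arc as $z_i^a(\varepsilon)=\sum_{k=0}^\nu z^a_{i,k}\varepsilon^k$. The $z^a_{i,k}$ are coordinates $\mathbf z$ on $W$. Applying $\Phi$ to each arc defines an automorphism $\Phi^*$ of $K[[\mathbf z]]$, tangent to the identity.

Let $Z\subset W$ be an irreducible closed subvariety containing $o$, whose germ at $o$ is mapped into itself by some $F^m$, $m\ge1$. Let $\widehat I_Z\subset K[[\mathbf z]]$ be the ideal generated by its equations.

\begin{lem}\label{cone}
We have $\Phi^*\widehat I_Z=I\cdot K[[\mathbf z]]$ for a radical ideal $I\subset K[\mathbf z]$ which is invariant under the diagonal torus of $\GL_n$, hence homogeneous. Moreover:
\begin{enumerate}
\item every non-zero homogeneous element of $I$ is the lowest degree part of a polynomial vanishing on $Z$;
\item if $Y$ is an irreducible component of $V(I)$, and $h$ is a function regular at $o$ with $\Phi^*h\in I(Y)K[[\mathbf z]]$, then $h$ vanishes on $Z$.
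\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\Phi^*\widehat I_Z$ is stable under $\Lambda^m$. The eigenspaces of $\Lambda^m$ are the weight spaces of the torus, and each consists of homogeneous polynomials of one degree. Arguing modulo powers of the maximal ideal, we see that $\Phi^*\widehat I_Z$ contains the weight components of its elements. These generate $I$. The completed local ring of a variety is reduced, so $I$ is radical.

Point (1) holds because $\Phi^*$ preserves lowest degree parts and the polynomial equations of $Z$ are dense in $\widehat I_Z$. In (2), $h$ lies in a minimal prime of $\widehat{\mathcal O}_{Z,o}$, so it is a zero divisor there. This ring is flat over the domain $\mathcal O_{Z,o}$, so $h|_Z=0$.
\end{proof}

For the rest of \S\ref{s41}, $A$ is generic and the coordinates are those of Lemma \ref{nf}. Fix a component $Y$ of $V(I)$ and let $y=(y^a_{i,k})$ be its generic point, with coordinates in $K(Y)$. For $i\ne l$ and $q\ge2$ put
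\[
\xi_q=\sum_{a,k}\big([\varepsilon^k]\,z_i^a(\varepsilon)^q\big)\frac\partial{\partial z^a_{l,k}}.
\]
We use the notation of \S\ref{s31}, and that of Lemma \ref{indep} with $(\alpha,\beta)=(\lambda_i,\lambda_l)$.

\begin{lem}\label{key}
Let $H$ be a homogeneous polynomial vanishing on $Y$. There is a finitely generated $\kk'[\lambda_i,\lambda_l]$-algebra $R\subset K(Y)$, independent of $q$, such that $(\xi_qH)(y)\in\varpi_qR_q$ for all $q\ge2$.
\end{lem}

\begin{proof}
Choose a homogeneous $H'$ with $H'(y)\ne0$ and $HH'\in I$. Since $\xi_q(HH')(y)=H'(y)(\xi_qH)(y)$, and $H'(y)^{-1}$ can be adjoined to $R$, we may assume that $0\ne H\in I$. Let $d=\deg H$, and let $G$ be a polynomial vanishing on $Z$ with lowest degree part $H$. Let $R$ be generated by the coefficients of $G$ and the coordinates of $y$.

Take $\Psi$ and $\kappa$ from Proposition \ref{res}. The shear $S(z)=z+(\kappa/\varpi_q)z_i^qe_l$ satisfies $(\Psi^{-1}F\Psi)S=S\Lambda$. By uniqueness, $\Phi=\Psi S$. The series $G'=\Psi^*G$ has coefficients in $R_q$ and lowest degree part $H$. The part of degree $d+q-1$ of $\Phi^*G=S^*G'$ is
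\[
G'_{d+q-1}+\frac\kappa{\varpi_q}\,\xi_qH.
\]
It belongs to $I$, so it vanishes at $y$. Hence $(\xi_qH)(y)=-\varpi_q\kappa^{-1}G'_{d+q-1}(y)\in\varpi_qR_q$.
\end{proof}

\begin{pro}\label{local}
Either some $\pi_a$ is constant on $Z$, or $Z$ has one of the properties \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem \ref{C}. This holds in the affine case as well.
\end{pro}

\begin{proof}
Assume that no $\pi_a$ is constant on $Z$ and that (ii) and (iii) fail. In each step we combine Lemmas \ref{key} and \ref{indep}, adjoining finitely many elements to $R$ when needed.

\emph{Step 1: no $y^a_{l,0}$ is zero.} Otherwise take $H=z^a_{l,0}$. For $i\ne l$ we have $(\xi_qH)(y)=(y^a_{i,0})^q$, so $y^a_{i,0}=0$. Thus all the $y^a_{i,0}$ vanish, and $\pi_a$ is constant by Lemma \ref{cone}(2).

\emph{Step 2: if $\nu\ge1$, no $y^a_{l,1}$ is zero.} Otherwise take $H=z^a_{l,1}$. For $i\ne l$ we have $(\xi_qH)(y)=q\,y^a_{i,1}(y^a_{i,0})^{q-1}$, so $y^a_{i,1}=0$. Then (iii) holds by Lemma \ref{cone}(2).

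\emph{Step 3: $y^b_{l,0}/y^a_{l,0}\notin\lambda_l^\Z$ for $a\ne b$.} Otherwise, after exchanging $a$ and $b$ if necessary, $H=z^b_{l,0}-\lambda_l^jz^a_{l,0}$ vanishes at $y$ for some $j\ge0$. For $i\ne l$,
\[
(\xi_qH)(y)=(y^b_{i,0})^q-\lambda_l^j(y^a_{i,0})^q.
\]
By Lemma \ref{indep}, $y^b_{i,0}=\lambda_i^{j'}y^a_{i,0}$ for some $j'\in\Z$. Modulo $\varpi_q$ the right hand side is then $(\lambda_l^{j'}-\lambda_l^j)(y^a_{i,0})^q$, and the same lemma gives $j'=j$. So the base points satisfy $y^b=\Lambda^jy^a$. By Lemma \ref{cone}(2), $\pi_b=F^j\pi_a$ on $Z$, which we have excluded.

\emph{Step 4: conclusion.} Let $H\in I(Y)$ be homogeneous. Fix $l$, choose $i\ne l$ and put $u_a=y^a_{i,0}$. Then $(\xi_qH)(y)=\sum_aB_a(q)u_a^q$, where
\[
B_a(T)=\sum_{k=0}^\nu\frac{\partial H}{\partial z^a_{l,k}}(y)\,C_{a,k}(T),\qquad C_{a,k}(T)=[\varepsilon^k]\Big(\frac{y_i^a(\varepsilon)}{u_a}\Big)^T.
\]
By Steps 1 and 3, Lemma \ref{indep} applies and all the $B_a$ vanish. By Step 2, $C_{a,k}$ has degree exactly $k$: for $k\ge1$ its leading coefficient is $(y^a_{i,1}/u_a)^k/k!$. So all the partial derivatives of $H$ lie in $I(Y)$. Considering a non-zero element of least degree, we conclude that $I(Y)=0$. Hence $Z=W$.
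\end{proof}

\subsection{A fixed point with dense basin}\label{s42}
In this subsection $K$ is complete for a non-trivial non-archimedean absolute value, and a tilde denotes reduction to the residue field. We use homogeneous coordinates $x_0,\dots,x_n$ with basis $e_0,\dots,e_n$, and take
\[
A=\mathrm{diag}(\delta_0,\dots,\delta_n),\qquad|\delta_0|>|\delta_1|>\dots>|\delta_n|>0.
\]
We do not assume that $A$ is generic. Let $\Gamma\subset\PP^n\times\PP^n$ be the closed graph of $f$, and $\widetilde\Gamma$ the reduction of $\Gamma(K)$. Let $U_j$ and $V_j$ be the projective subspaces spanned by $e_0,\dots,e_j$ and by $e_j,\dots,e_n$. We write $f$ with forms having integral coefficients, and make two assumptions.
\begin{enumerate}
\item[(H1)] $\widetilde\Gamma\cap(U_j\times V_{j'})$ is empty for $j'>j$.
\item[(H2)] $\widetilde\Gamma\cap(U_j\times V_j)=\{(p,\tilde f(p))\mid p\in\Sigma_j\}$ for a finite set $\Sigma_j$ on which the reduced forms have no common zero. At these points the graph of $\tilde f$ is transverse to $U_j\times V_j$.
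\end{enumerate}

In characteristic zero, a general translate of a smooth subvariety of a homogeneous space meets a given subvariety in the expected dimension, and meets its smooth locus transversely (Kleiman, \cite{Kl}). Now $\dim\Gamma=n$, the part of $\Gamma$ above the indeterminacy locus has smaller dimension, and $U_j\times V_{j'}$ has codimension $n-j+j'$. For a general basis, $(U_j,V_{j'})$ is a general pair of subspaces. So (H1) and (H2), read without reduction, hold in a general basis of $\C^{n+1}$.

\begin{pro}\label{basin}
Under \textup{(H1)} and \textup{(H2)}, $F=Af$ has a unique fixed point $x$ with $\tilde x=e_0$, and $f$ is regular at $x$. Every dominant periodic subvariety of $W$ contains the corresponding point $o$.
\end{pro}

\begin{proof}
Let $p\in\Sigma_j$. By (H1), $p\notin U_{j-1}$ and $\tilde f(p)\notin V_{j+1}$, so both points lie in the chart $x_j=1$. In this chart, $f$ is given on the residue class of $p$ by quotients of integral polynomials with unit denominator. By transversality, the minor of $Df$ on the indices $0,\dots,j-1$ is a unit there.

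\emph{Step 1: the fixed point.} We have $\Sigma_0=\{e_0\}$. Its residue class $\mathbb B$ is the open unit polydisc of the chart $x_0=1$. The Taylor coefficients of $f$ at points of $\mathbb B$ are integral, and $A$ is linear of norm $|\delta_1/\delta_0|<1$. So $F$ is a contraction of $\mathbb B$, with a unique fixed point $x$.

For an arc $\sum z_k\varepsilon^k$ based in $\mathbb B$, choose $C$ with $\max_{k\ge1}|z_k|C^{-k}\le1$. Each application of $F$ multiplies this maximum by at most $|\delta_1/\delta_0|$. The iterates of the arc thus tend to the constant arc at $x$.

Let $\Omega$ be the open set of points whose orbit is well defined and enters $\mathbb B$. We show that it is dense in $\PP^n(K)$.

\emph{Step 2: the other orbits.} Let $\iota(y)$ be the largest index of a coordinate of $y$ of maximal absolute value, so that $\tilde y\in U_{\iota(y)}$. Suppose that $y'=f(y)$ is defined and put $j'=\iota(Ay')$. For $i<j'$ we have $|\delta_iy'_i|\le|\delta_{j'}y'_{j'}|$, hence $|y'_i|<|y'_{j'}|$. So $\tilde y'\in V_{j'}$. By (H1), $\iota(F(y))\le\iota(y)$, and if both are equal to $j$ then $\tilde y\in\Sigma_j$.

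Every well defined orbit outside $\Omega$ therefore enters one of the closed sets
\[
S_j=\{y\mid F^N(y)\text{ reduces into }\Sigma_j\text{ for all }N\ge0\},\qquad1\le j\le n.
\]

\emph{Step 3: $S_j$ has empty interior.} Suppose that it contains a closed polydisc $B$ of radius $\rho\in|K^*|$ in the chart $x_j=1$. We claim that each $F^N|_B$ is a convergent power series. Assume this for $N$. The series takes values in the closed unit polydisc, so its coefficients are integral once $B$ is rescaled to radius $1$. Its reduction is a polynomial map with finite image, hence constant. We may therefore substitute it in $f$, which proves the claim for $N+1$. It follows that $\|DF^N\|\le1/\rho$ on $B$ for all $N$.

In this chart $A=\mathrm{diag}(\delta_i/\delta_j)_{i\ne j}$. The unique largest entry of $\bigwedge^jA$ is its first one, $\mu=\prod_{i<j}\delta_i/\delta_j$, and $|\mu|>1$. At a point of $S_j$, the matrix $\mu^{-1}\bigwedge^jDF$ is integral. Its reduction vanishes outside the first row and has a non-zero upper left entry. This shape is stable under products, so $DF^N$ has a minor of absolute value $|\mu|^N$. This contradicts the bound.

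\emph{Step 4: conclusion.} The map $F^N$ is open outside a proper subvariety. By Steps 2 and 3 the complement of $\Omega$ is meagre, so $\Omega$ is dense by Baire's theorem.

Let $Z$ be dominant of period $m$. On a smooth dense Zariski open subset $Z^\circ$, all the $\pi_a$ are submersions, hence open on $K$-points. The sets $\pi_a^{-1}(\Omega)$ are thus open and dense in $Z^\circ(K)$, and have a common point $z$. The points $F^{mN}(z)$ lie in $Z$ and tend to $o$. So $o\in Z$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $K$ be the completion of the field of Puiseux series in $t$ over $\C$. Choose $P_0\in\GL_{n+1}(\C)$ and $c_0,\dots,c_n\in\C$ with all entries algebraically independent over $\kk_0$, the columns of $P_0$ forming a general basis as in \S\ref{s42}. Then
\[
A=P_0\,\mathrm{diag}(c_0,c_1t,\dots,c_nt^n)\,P_0^{-1}
\]
is generic. In this basis $f$ has coefficients in $\C$, so (H1) and (H2) hold. By Proposition \ref{basin}, every dominant periodic subvariety contains $o$. Proposition \ref{local} then gives the theorem. \qed

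\section{Centralizers and difference equations}\label{s5}

\subsection{Case of birational and rational maps}
Let $A$ be generic and let $g$ be a dominant rational map commuting with $F^m$. Its graph is a proper dominant periodic subvariety of $(\PP^n)^2$. By Theorem \ref{C}, $g=F^j$ or $F^jg=\mathrm{id}$ for some $j\ge0$. Moreover $F$ has infinite order, since it has a fixed point with transcendental multipliers. This proves Theorem \ref{A}(1).

\subsection{Case of polynomial automorphisms}
Let $f\in\Aut[\C^n]$. Choose $x\in\C^n$ and $M\in\GL_n(\C)$ with entries algebraically independent over $\kk_0$, and put $A(y)=x+M(y-f(x))$. Since $1$ is not an eigenvalue of $M\,Df(x)$, the point $x$ is an isolated fixed point of $F$. So $x$ is algebraic over $\kk_0(A)$, and $A$ is generic.

Let $g\in\Aut[\C^n]$ commute with $F$, and suppose that $x'=g(x)$ differs from $x$. Then $x'$ is a fixed point, and $DF(x')$ is conjugate to $DF(x)$. Hence
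\[
M\big(f(x')-f(x)\big)=x'-x,\qquad\tr\big(M(Df(x')-Df(x))\big)=0.
\]
The triples $(x,x',M)$ with $x\ne x'$ which satisfy the first equation form an irreducible variety of dimension $n^2+n$. Our triple is a generic point of it over $\kk_0$, so the second equation holds on the whole variety.

Thus, for all $x\ne x'$, we have $\tr(M'(Df(x')-Df(x)))=0$ whenever $M'$ annihilates $f(x')-f(x)$. This means that the image of $Df(x')-Df(x)$ lies in the line spanned by $f(x')-f(x)$. Taking $x'=x+sv$ and letting $s\to0$, we contradict Lemma \ref{lines}.

So $g(x)=x$. Proposition \ref{local} applies to the graph of $g$ and gives $g\in F^\Z$. This proves Theorem \ref{A}(2).

\subsection{Maps of given degree}
We prove Corollary \ref{B}. An irreducible component $\mathcal V$ of $\Bir_d(\PP^n)$ is defined over $\overline{\mathbb Q}$, and is stable under left composition with the connected group $\mathrm G$. If $f$ is a generic point of $\mathcal V$ and $A$ is generic over $\overline{\mathbb Q}(f)$, then $Af$ is a generic point of $\mathcal V$. All generic points are conjugate under $\Aut(\C/\overline{\mathbb Q})$, so they all have trivial centralizer. The same argument applies to $\Aut[\C^n]$.

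Now let $n=2$ and write $\lambda(F)=\lim(\deg F^N)^{1/N}$. We use three known facts.
\begin{itemize}
\item If $\lambda(F)=1$, an iterate of $F$ preserves a fibration (\cite{DiF}).
\item The function $\lambda$ is lower semicontinuous for the Zariski topology on $\Bir_d(\PP^2)$ (\cite{Xi}).
\item The group $\Bir(\PP^2)$ acts by isometries on a real hyperbolic space, with a base point $\ell$ such that $\cosh\mathrm{dist}(\ell,g\ell)=\deg g$. If $\lambda(F)>1$, then $F$ has a unique axis, which it translates by $\log\lambda(F)$ (\cite{Ca}).
\end{itemize}
By the first fact and Theorem \ref{C}, a generic point of $\mathcal V$ has $\lambda>1$. By the second, $\lambda>\lambda_0$ on a dense open set $\mathcal U\subset\mathcal V$, for some $\lambda_0>1$. For $F\in\mathcal U$, the distance $\rho$ from $\ell$ to the axis is uniformly bounded, because
\[
d\ge1+\cosh^2\!\rho\,(\cosh\log\lambda_0-1).
\]
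An element $g$ of $\Cent(F)$ translates the axis. After multiplying it by a power of $F$ we have $\mathrm{dist}(\ell,g\ell)\le2\rho+\log d$, so $\deg g\le d'$ with $d'$ independent of $F$.

The inequality $\deg F^j\le d'$ forces $\lambda_0^{|j|}\le d'$. So $\Cent(F)$ is non-trivial exactly when $F$ commutes with a map of degree at most $d'$ other than the $F^j$ with $\lambda_0^{|j|}\le d'$. By Chevalley's theorem this defines a constructible subset of $\mathcal U$. It contains no generic point, so it is not dense. \qed

\subsection{Case of number fields}
We prove Theorem \ref{A}(3). The multipliers can no longer be varied, so we replace \S\ref{s3} by the study of the orbits of contracted hypersurfaces. That a centralizer must shift these orbits is an idea used in \cite{De} and \cite{LU}.

\subsubsection*{Choice of $A$}
Let $E_1,\dots,E_h$ be the irreducible hypersurfaces contracted by $f^{-1}$, and $E$ their union. It is non-empty because $f$ is not linear. A general basis defined over $\kk_0$ satisfies (H1) and (H2) without reduction, and also the following conditions.
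\begin{enumerate}
\item[(H3)] The map $f^{-1}$ is regular at $e_n$ and at some point $y_\alpha$ of each $E_\alpha$, and sends these points outside $U_{n-1}$.
\item[(H4)] In the chart $x_0=1$, the leading principal minors of $M_0=Df(e_0)$ are non-zero. So for $1\le i\le n$ there is a non-zero $v_i\in\langle e_1,\dots,e_i\rangle$, unique up to a scalar, with $M_0v_i\in\langle e_i,\dots,e_n\rangle$. The line $s\mapsto f(e_0)+sM_0v_i$ meets $E$ at $\deg E$ distinct non-zero values of $s$, whose sum is non-zero.
\end{enumerate}
To see that (H4) is a general condition, let $\Pi_i$ be the $i$-plane tangent to $f(U_i)$ at $f(e_0)$. The minors are non-zero when $M_0$ is invertible and $\Pi_i\cap V_{i+1}=\emptyset$ for $i<n$. The points $s=0$ and $s=\infty$ of the line are $f(e_0)$ and $\Pi_i\cap V_i$, and these form a general pair of points of $\PP^n$.

All four conditions persist after reduction modulo almost every prime. Fix such a prime $\mathfrak p$, above $p$, and let $K=\C_p$. Every $A$ close enough to $A_0=\mathrm{diag}(1,p^{n+1},\dots,p^{2n})$ is diagonal in a basis with the same reduction, and has $\delta_0=1$ and
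\[
1>|\delta_1|>\dots>|\delta_n|>|\delta_1|^2.
\]
Let $x$ be the fixed point given by Proposition \ref{basin}. By (H4) and the Newton polygon, the eigenvalues of $A\,Df(x)$ satisfy $|\lambda_i|=|\delta_i|$.

For $A_0$, the point $x$, its multipliers and its eigenvectors are therefore defined over the completion of $\kk_0$ at $\mathfrak p$. Formula \eqref{param} expresses $A$ as a dominant rational function of these data and $b$. Approximating them in $\kk_0$, we obtain a Zariski dense set of $A\in\PGL_{n+1}(\kk_0)$, close to $A_0$, for which the $\lambda_i$ are multiplicatively independent. Fix such an $A$ and let $g\in\Cent(F)$. We may assume that $g$ is defined over $K$.

\subsubsection*{The map $g$ is diagonal at $x$}
By Proposition \ref{basin}, the graph $Z$ of $g$ contains $(x,x)$. Let $Y$ be as in Lemma \ref{cone}. It has dimension $n$ and is invariant under the torus. The two projections of $Z$ are generically \'etale, and by Lemma \ref{cone}(2) no formal branch of $Z$ lies in a proper subvariety of $Z$. So both projections of $Y$ are dominant, and $Y$ is the graph of an invertible matrix $c=\mathrm{diag}(c_1,\dots,c_n)$. Thus $g=\Phi c\,\Phi^{-1}$, and $g$ is a local isomorphism at $x$.

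\subsubsection*{The invariant curves}
Fix $i$ and work in the chart $x_0=1$. Let $w(s)=x+\sum_{d\ge1}w_ds^d$ be the image under $\Phi$ of the $i$-th eigenline, with $\|w_1\|=1$. The equation $A\,Df(x)w_1=\lambda_iw_1$ shows that $\tilde w_1\in\langle e_1,\dots,e_i\rangle$ and $\widetilde M_0\tilde w_1\in\langle e_i,\dots,e_n\rangle$. We may therefore assume that $\tilde w_1=\tilde v_i$.

For $d\ge2$, the relation $F(w(s))=w(\lambda_is)$ expresses $(\lambda_i^dA^{-1}-Df(x))w_d$ as an integral polynomial in $w_1,\dots,w_{d-1}$. Since $\|\lambda_i^dA^{-1}\|<1$, this matrix has an integral inverse. So all the $w_d$ are integral.

Consequently $A^{-1}w(\lambda_is)$ converges for $|s|\le1$ and reduces to the line in (H4). By Hensel's lemma, the sets
\[
T_\alpha=\{s\mid|s|\le1,\ w(\lambda_is)\in A(E_\alpha)\}
\]
are finite, non-empty and disjoint, and consist of units. The sum of the elements of $T=\bigcup T_\alpha$ is non-zero.

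The map $F$ is a local isomorphism at every point of $\mathbb B$, and $A(E_\alpha)$ meets $\mathbb B$. So for $N\ge0$ the strict transform $H_{\alpha,N}=F^N(A(E_\alpha))$ is a hypersurface. The parameters $s$ of least absolute value with $w(s)\in H_{\alpha,N}$ form the set $\lambda_i^{N+1}T_\alpha$. In particular the $H_{\alpha,N}$ are distinct.

\subsubsection*{Conclusion}
The map $A^{-1}$ sends every point reducing outside $U_{n-1}$ into the residue class of $e_n$. By (H3), the whole backward orbit of $A(y_\alpha)$ is well defined. Hence every $F^{-N}$ with $N\ge1$ contracts $A(E_\alpha)$. The $H_{\alpha,N}$ are therefore exactly the irreducible hypersurfaces contracted by all large powers of $F^{-1}$.

Let $H$ be one of them, and assume that $g$ does not contract it. The divisorial valuations $F^{-N}(H)$ are distinct, and for large $N$ they are not hypersurfaces of $\PP^n$. The map $g$ turns only finitely many such valuations into hypersurfaces. Since $gF^{-N}(H)=F^{-N}g(H)$, the hypersurface $g(H)$ is again one of the $H_{\alpha',N'}$.

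Take $H=H_{\alpha,N}$ with $N$ large. For small $s$ we have $g(w(s))=w(c_is)$. Comparing the parameters of least absolute value gives
\[
c_iT_\alpha=\lambda_i^jT_{\alpha'},\qquad j=N'-N.
\]
The integer $j$ is independent of $i$ by construction, and independent of $\alpha$ because $|c_i|=|\lambda_i|^j$. So multiplication by $c_i\lambda_i^{-j}$ permutes $T$. As the sum of the elements of $T$ is non-zero, $c_i=\lambda_i^j$. This holds for all $i$, so $g=F^j$. \qed

\subsection{Difference equations}
We prove Corollary \ref{D}. Fix $\nu\ge1$ and let $Z\subset W$ be the Zariski closure of the set of $\nu$-jets of $(u_1,\dots,u_r)$ at the points $t\in\C$. It is irreducible and dominant, and it has period $1$ by the difference equation. Property (ii) would give $u_b(t)=u_a(t+j)$, and (iii) would make some $u_a$ constant. So $Z=W$, which is the asserted independence over $\C$.

For all but countably many $\theta\in\C$, the $2r$ curves $u_a(t)$ and $u_a(t+\theta)$ satisfy the same hypotheses. The differential fields generated by the $u_a(t)$ and by the $u_a(t+\theta)$ are thus algebraically independent over $\C$. A relation over $\C(t)$ would make $t$ algebraic over the first field and, by translation, over the second. This is impossible. \qed

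\begin{eg}
Choose $(x,b,M)$ generic in \eqref{param}, with a multiplier $|\lambda_1|>1$. Then $A$ is generic, since $x$ is an isolated fixed point. The Poincar\'e series $w(s)=\Phi(se_1)$ converges near $0$. Its Zariski closure is invariant and contains $x$, so it is $\PP^n$ by Proposition \ref{local}. The relation $w(\lambda_1s)=F(w(s))$ extends $w$ to $\C$. Corollary \ref{D} then applies to the curves $u_a(t)=w(\gamma_a\lambda_1^t)$, for very general $\gamma_1,\dots,\gamma_r\in\C^*$.
\end{eg}

\section{Summary}\label{s6}

In the table, $n\ge2$, $\deg f\ge2$ and $F=Af$.

\begin{center}\small
\begin{tabular}{|p{3.3cm}|p{3.7cm}|p{4.6cm}|}
\hline
type of $f$ & choice of $A$ & conclusion\\
\hline
dominant rational & very general, projective & only the relations (ii) and (iii); no invariant fibration, foliation or web\\
\hline
birational & very general, projective & $\Cent(F^m)=F^\Z$ for all $m\ge1$\\
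\hline
polynomial automorphism & very general, affine & trivial centralizer in $\Aut[\C^n]$\\
\hline
birational over a number field $\kk_0$ & in a Zariski dense subset of $\PGL_{n+1}(\kk_0)$ & $\Cent(F)=F^\Z$\\
\hline
\end{tabular}
\end{center}

For $n=2$, the centralizer is trivial on a dense Zariski open subset of $\Bir_d(\PP^n)$. We do not know whether this remains true for $n\ge3$.

\end{document}
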